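\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Rt}{\widetilde R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
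\newcommand{\eps}{\varepsilon}

\title[Unit groups determine modular group algebras]{The unit group of a modular group algebra determines the algebra in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $G$ and $H$ be finite $p$-groups. Berman asked
whether an isomorphism between the normalized unit groups $V(\Fp G)$ and
$V(\Fp H)$ forces $G\cong H$; this was known for abelian groups and for groups
with cyclic Frattini subgroup. We prove, with no hypothesis on $G$ or $H$, that
the unit groups are isomorphic as abstract groups if and only if $\Fp G$ and
$\Fp H$ are isomorphic as algebras. If $G$ has no non-trivial abelian direct
factor, every isomorphism of the unit groups maps $G$ onto a basis of $\Fp H$.
Hence, in odd characteristic, Berman's problem is equivalent, group by group,
to the modular isomorphism problem. In particular it has a positive answer for
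metacyclic groups, for groups of order at most $p^5$, and for groups of
exponent $p$ and class less than $p$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How much of a ring is lost when one discards its addition and keeps only its
units? For the group algebra $\Fp G$ of a finite $p$-group, the units are the
non-zero scalar multiples of the elements of augmentation $1$, and the latter
form a $p$-group $V(\Fp G)$ of order $p^{|G|-1}$, the \emph{normalized unit
group}. \emph{Berman's problem} asks whether
\[
V(\Fp G)\cong V(\Fp H)\quad\Longrightarrow\quad G\cong H ;
\]
see \cite{BB04a,KK07,Mar22}. It strengthens the \emph{modular isomorphism
problem}, in which the hypothesis is an isomorphism of algebras
$\Fp G\cong\Fp H$.

The two problems have developed at very different speeds. The modular
isomorphism problem has been solved for many classes of groups, surveyed in
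\cite{Mar22}. For Berman's problem, the positive results known to us concern
abelian groups \cite{Ber67}, groups of odd order with cyclic Frattini subgroup
\cite{BB04a}, $2$-groups of maximal class \cite{BB04b}, and, by computer,
$2$-groups of order at most $32$ \cite{KK07}. Each of them starts from a
classification of the groups in question, and separates the unit groups by
numerical invariants. For $p=2$ both problems have a negative answer, by the
examples of Garc\'ia-Lucas, Margolis and del R\'io \cite{GMR22}. Those examples
have isomorphic algebras, so they leave open whether the unit group carries
less information than the algebra.

The difficulty is that an isomorphism $\varphi:V(\Fp G)\to V(\Fp H)$ need
respect neither sums nor the powers of the augmentation ideal
(Examples~\ref{ex:nonlinear} and~\ref{ex:abelian}). Its restriction to $G$ does
extend to an algebra homomorphism $\Fp G\to\Fp H$, but a priori $\varphi(G)$
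could lie deep inside $V(\Fp H)$ and span a small subalgebra. We show that for
odd $p$ only abelian direct factors can cause this, and that they do no harm.

\subsection*{The main theorem}

\begin{introthm}\label{thmA}
Let $p$ be odd, let $G$ and $H$ be finite $p$-groups, and let
$\varphi:V(\Fp G)\to V(\Fp H)$ be an isomorphism of groups. Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the algebras $\Fp G$ and $\Fp H$ are isomorphic;
\item if $G$ has no non-trivial abelian direct factor, then $\varphi(G)$ is a
basis of $\Fp H$, so that $\varphi|_G$ extends to an isomorphism of algebras.
\end{enumerate}
\end{introthm}

The proof has three steps. Write $V=V(\Fp G)$ and $Q=G/G'$. We first compute
the last proper term of the upper central series of $V$
(Proposition~\ref{prop:centre}). Its centralizer $Y$ is defined by the
abstract group $V$, and commutation with an element of $Y$ is a logarithmic
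derivative $v\mapsto v^{-1}\xi(v)$ in the commutative algebra $\Fp Q$.

Next, each linear form on $\Fp Q$ turns these derivatives into a space of
homomorphisms $V\to\Fp$. For the augmentation this space is small. We prove
that whenever it is that small, it restricts faithfully to $G$
(Lemma~\ref{lem:rank}). The tool is a partial logarithm: although $\log v$ does
not exist in characteristic $p$, its components of non-zero degree for a
$\mathbb Z/p$-grading do. It follows that $\varphi$ takes enough generators of
$G$ to generators of $\Fp H$ to account for the derived subgroup.

Finally, going back and forth between the two algebras gives, as in Fitting's
lemma, an idempotent endomorphism of $\Fp G$. The second step and a lemma of
Coleman show that it does no more than remove an abelian direct factor
(Proposition~\ref{prop:retract}), and that factor can be read off from the
centre of $V$. The essential use of $p>2$ is in the second step, whose estimate
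already fails for the dihedral group of order $8$ (Example~\ref{ex:two}).

\subsection*{Consequences}
The converse of Theorem~\ref{thmA}(1) is clear, so every invariant of $\Fp G$ is
an invariant of $V(\Fp G)$, and conversely. Theorem~\ref{thmA} does not decide
the modular isomorphism problem for odd $p$. It shows that Berman's problem
asks nothing more, and it transfers every known solution.

\begin{introthm}\label{thmB}
Let $p$ be odd. A finite $p$-group $G$ is determined by $V(\Fp G)$, among all
finite $p$-groups, if and only if it is determined by $\Fp G$. In particular
$V(\Fp G)$ determines $G$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|G|\le p^5$;
\item $G$ is metacyclic;
\item $G'$ is central and elementary abelian;
\item $G$ has exponent $p$ and class less than $p$;
\item $G$ has class at most $p-2$ and exponent dividing $p^2$, and $G'$ has
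exponent $p$.
\end{enumerate}
\end{introthm}

\subsection*{Conventions}
Unless stated otherwise, $p$ is odd, $k=\Fp$, and groups are finite
$p$-groups. We write $A=kG$, with augmentation $\eps$, augmentation ideal
$I=I(kG)$ and normalized unit group $V=1+I$; a subscript names the group when
two are present. Group commutators are $(g,h)=g^{-1}h^{-1}gh$, Lie commutators
are $[a,b]=ab-ba$, and $a^g=g^{-1}ag$. The lower central series is $\gamma_n$,
and $D_n(G)=G\cap(1+I^n)$. The upper central series of a group, or of the Lie
ring of an algebra, is $\zeta_n$; it is trivial for $n\le0$. A
\emph{character} is a homomorphism to the additive group of $k$.

\section{Preliminaries}\label{sec:prelim}

In this section and the next two, $G$ is non-abelian.

\subsection{The abelianization and the commutator form}\label{subsec:ab}
Put $Q=G/G'$, and let $J=I(kG')A$ be the kernel of the natural map $A\to kQ$,
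$a\mapsto\bar a$. Let $s$ be the sum of the elements of $G'$. The annihilator
of $J$, on either side, is $sA$, and $sa\mapsto\bar a$ is an isomorphism of
bimodules $sA\cong kQ$. We therefore write the elements of $sA$ as $sa$ with
$a\in kQ$. The ideal $sA$ is central and has square zero, so $a\mapsto1+sa$ is
an isomorphism from the additive group $kQ$ onto $1+sA$.

Commutation induces an alternating biadditive map
\[
\beta:Q\times Q\longrightarrow W:=G'/\gamma_3(G)(G')^p ,
\]
whose values span $W$; we also apply it to elements of $G$. Let $R\le Q$ be its
radical, let $\Rt\ge\Phi(G)$ be the preimage of $R$ in $G$, and put
\[
X=\Hom(Q/R,k),\qquad r=\dim X,\qquad \fa=I^2+\spn\{g-1:g\in\Rt\}.
\]
Since $I/I^2\cong G/\Phi(G)$, we have $I/\fa\cong Q/R$. The homomorphism
$\pi:V\to Q/R$, $v\mapsto v-1+\fa$, extends the natural map on $G$, and through
it we regard $X$ as a space of characters of $V$.

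The map $g\mapsto g-1$ induces an isomorphism $G'/\Phi(G')\cong J/JI$, under
which conjugation by $G$ corresponds to left multiplication. Hence
$J/(IJ+JI)\cong W$, and under this isomorphism
\begin{equation}\label{eq:bracket}
[a,b]\longmapsto\beta(a+\fa,\,b+\fa)\qquad(a,b\in I).
\end{equation}

\subsection{Lie dimension subgroups}\label{subsec:lie}
Put $A_0=A$ and $A_{n+1}=[A_n,A]A$, so that $A_1=J$. These ideals are the upper
Lie powers of $A$, with the usual index lowered by one. By
\cite{PS75}, \cite[Chs.~I and~IV]{Pas79}, one has $A_mA_n\subseteq A_{m+n}$ and
$[A_m,A_n]\subseteq A_{m+n+1}$, and
\begin{equation}\label{eq:F}
F_n:=G\cap(1+A_n)=\prod_{ip^j\ge n}\gamma_{i+1}(G)^{p^j}\qquad(n\ge1).
\end{equation}
Thus $\gr A=\bigoplus_nA_n/A_{n+1}$ is commutative, with $kQ$ in degree $0$. The
map $g\mapsto g-1$ embeds $L_n=F_n/F_{n+1}$ in degree $n$, and
$L=\bigoplus_{n\ge1}L_n$ is closed under $p$-th powers. Note that $L_1=W$, and
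consequently
\begin{equation}\label{eq:R}
[\Rt,A]\subseteq A_2 .
\end{equation}

Let $g_1,\dots,g_\nu\in G'$ represent a homogeneous basis $z_1,\dots,z_\nu$ of
$L$, of degrees $n_1\le\dots\le n_\nu$. Jennings' construction \cite{Jen41},
applied to the series \eqref{eq:F} (see \cite{Pas79,Sha91}), shows that a basis
of $A_n$ is given by the products
\[
t\,(g_1-1)^{a_1}\cdots(g_\nu-1)^{a_\nu},\qquad 0\le a_i<p,\quad
\textstyle\sum_ia_in_i\ge n,
\]
with $t$ in a transversal of $G'$. Put $N=(p-1)\sum_in_i$, so that $N\ge2$. Then
\begin{equation}\label{eq:top}
A_N=sA,\qquad A_{N+1}=0,\qquad z_1^{p-1}\cdots z_\nu^{p-1}=s .
\end{equation}
Moreover, a product of \emph{fewer} than $(p-1)\nu$ homogeneous elements of $L$
whose degree is $N$ vanishes. Indeed, repeatedly rewriting $z_i^p$ as an element
of $L$ turns it into a combination of monomials $\prod z_i^{a_i}$ with $a_i<p$
and $\sum a_i<(p-1)\nu$, and none of these has degree $N$.

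\subsection{The theorems of Du and Coleman}

\begin{theorem}[{\cite{Du92}}]\label{thm:Du}
Let $B=k\oplus\mathfrak n$ be an algebra in which $\mathfrak n$ is a nilpotent
ideal. Then $\zeta_n(1+\mathfrak n)=(1+\mathfrak n)\cap\zeta_n(B)$ for all
$n\ge1$.
\end{theorem}

\begin{theorem}[{\cite{Col64}}]\label{thm:Coleman}
If $P$ is a finite $p$-group, then every unit of $kP$ which normalizes $P$
induces an inner automorphism of $P$.
\end{theorem}

\section{The upper central series of the unit group}\label{sec:centre}

We shall see that $V$ has class $N+1$. In view of Theorem~\ref{thm:Du}, this is
the equality of the lower and upper Lie nilpotency indices, proved by Bhandari
and Passi \cite{BP92} for $p\ge5$; for a direct construction of a Lie commutator
of the required length, see Gildea \cite{Gil26}. We claim no novelty for the
value of the class. What we need is the subgroup $\zeta_N(V)$, and for this a
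long commutator must be built from a prescribed first entry.

\subsection{Operators lowering the central series}

\begin{lemma}\label{lem:lower}
Let $B$ be a ring, $n\ge1$ and $x\in\zeta_n(B)$. If $w,y\in B$ commute, then
$w[x,y]\in\zeta_{n-1}(B)$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $a\in B$ and
$b=[x,y]$. From $[wb,a]=[b,aw]+[w,ba]$ and $ba=[x,ya]-y[x,a]$ we obtain
\[
[wb,a]=[[x,y],aw]+[w,[x,ya]]+y\,[[x,a],w].
\]
The first two terms lie in $\zeta_{n-2}(B)$. So does the third, by the
inductive hypothesis applied to $[x,a]\in\zeta_{n-1}(B)$.
\end{proof}

For $h\in G$ let $E_h(a)=a^h-a=h^{-1}[a,h]$. If $h\in D_n(G)$, then $h-1$ is a
linear combination of products of $n$ elements $g-1$, so $E_h$ is a linear
combination of products of $n$ operators $E_g$. Therefore
\begin{equation}\label{eq:E}
E_h(A_m)\subseteq A_{m+n},\qquad
E_h\bigl(\zeta_m(B)\bigr)\subseteq\zeta_{m-n}(B)
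\end{equation}
for every quotient algebra $B$ of $A$, the second inclusion by
Lemma~\ref{lem:lower}. Since $1+E_h$ is an automorphism, $E_h$ induces a
derivation $\partial_h$ of degree $n$ of $\gr A$. For $x\in G$ we have
\[
\partial_h(\bar x)=\bar x\,\langle x,h\rangle ,
\]
where $\langle x,h\rangle\in L_n$ is the class of $(x,h)$.

Let $\Gamma_n$ be the image of $\gamma_{n+1}(G)$ in $L_n$, and
$\Gamma=\bigoplus_n\Gamma_n$. By \eqref{eq:F}, the space $L$ is spanned by the
$p^j$-th powers, $j\ge0$, of elements of $\Gamma$. The derivations $\partial_h$
preserve $\Gamma$ and kill $p$-th powers, so
\begin{equation}\label{eq:Gamma}
\partial_h(L)\subseteq\Gamma .
\end{equation}

\begin{lemma}[spanning paths]\label{lem:path}
Let $x_0\in G\setminus\Rt$ and $m=\dim W$. There are $x_1,\dots,x_m\in G$ such
that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the elements $\beta(x_{i-1},x_i)$, $1\le i\le m$, form a basis of $W$;
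\item for every $n$, the elements $\langle x_i,h\rangle$ with $0\le i\le m$ and
$h\in D_n(G)$ span $L_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $x\in G$ and a subspace $U<W$ satisfy
$\beta(x,Q)\not\subseteq U$, as $x_0$ and $0$ do. It suffices to find $x'$ such
that $U'=U+k\beta(x,x')$ is larger than $U$, and either $U'=W$ or
$\beta(x',Q)\not\subseteq U'$; we can then continue from $(x',U')$.

If $\beta(x,Q)$ has one-dimensional image in $W/U$, then $U'$ is the same for
all $x'$ outside the proper subgroup $\{x':\beta(x,x')\in U\}$. When $U'\ne W$
we must also avoid the proper subgroup $\{x':\beta(x',Q)\subseteq U'\}$, and we
can, as no group is a union of two proper subgroups. Otherwise choose $y,y'$
with $\beta(x,y)$ and $\beta(x,y')$ independent modulo $U$. The candidates
$x'=y$ and $x'=xy$ give the same $U'$, and
$\beta(xy,y')-\beta(y,y')=\beta(x,y')\notin U'$. So one of them works.

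(2) Consider the Lie algebra $\fg=\bigoplus_n\fg_n$ with
$\fg_n=\gamma_n(G)/\gamma_{n+1}(G)\gamma_n(G)^p$, and let $\fv\subseteq\fg_1$ be
spanned by the $x_i$. By (1), $\fg_2=[\fv,\fv]$. It follows by induction that
$\fg_{n+1}=[\fg_n,\fv]$ for all $n$, since for $n\ge2$ the Jacobi identity gives
\[
\fg_{n+1}=[[\fg_{n-1},\fv],\fg_1]\subseteq
[\fg_n,\fv]+[\fg_{n-1},[\fv,\fv]]\subseteq[\fg_n,\fv].
\]
Now $\Gamma_n$ is a quotient of $\fg_{n+1}$, and $\gamma_n(G)\le D_n(G)$. Hence
the span $L'$ of all the $\langle x_i,h\rangle$ contains $\Gamma$.

Let $z=\langle x_i,h\rangle$ with $h\in D_n(G)$. Then $h^p\in D_{np}(G)$ and
$E_{h^p}=E_h^p$. Conjugating $\partial_h$ by $\bar x_i$ gives the operator
$\partial_h+z$, and Jacobson's formula
$(\partial_h+z)^p=\partial_h^p+z^p+\partial_h^{p-1}(z)$, applied to $1$, yields
\[
\langle x_i,h^p\rangle=z^p+\partial_h^{p-1}(z).
\]
By \eqref{eq:Gamma}, $z^p\in L'$. Thus $L'$ is closed under $p$-th powers, and
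$L'=L$.
\end{proof}

\subsection{The last two terms}

\begin{proposition}\label{prop:centre}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $V$ has class $N+1$, and $\zeta_N(V)=V\cap(k\Rt+J)$.
\item $\gamma_{N+1}(V)\not\subseteq1+sI$.
\item $\gamma_{N+1}(V)\subseteq1+s\,\spn(Q\setminus R)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $B=A/sI$ and let $x_0\in G\setminus\Rt$. We claim that the image of $x_0$
does not lie in $\zeta_N(B)$.

Take $x_1,\dots,x_m$ from Lemma~\ref{lem:path}, and put $h_i=x_i^{-1}x_{i+1}$
for $i<m$. The elements $\langle x_i,h_i\rangle=\beta(x_i,x_{i+1})$ form a basis
of $L_1$. For $n\ge2$ choose a basis of $L_n$ consisting of elements
$\langle x_i,h\rangle$ with $h\in D_n(G)$, and call such a basis element
\emph{attached to $i$}. Starting from $x_0$, perform the following operations
for $i=0,\dots,m$ in turn:
\begin{itemize}
\item apply $E_h^{p-1}$ for each basis element $\langle x_i,h\rangle$ of degree
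at least $2$ attached to $i$;
\item if $i<m$, apply $E_{h_i}^{p-2}$, and then the map
$a\mapsto[a,h_i]=h_iE_{h_i}(a)$.
\end{itemize}
We have applied $(p-1)\nu$ operators, of total degree $N$, so the result lies in
$A_N$ and can be computed in $\gr A$. During stage $i$ the current element has
the form $\bar x_i\sigma$, with $\sigma$ a polynomial in $L$, and
\[
\partial_h(\bar x_i\sigma)=\bar x_i\bigl(\langle x_i,h\rangle\,\sigma
+\partial_h\sigma\bigr).
\]
By \eqref{eq:Gamma}, passing from $\sigma$ to $\partial_h\sigma$ does not
increase the number of factors from $L$. The result is therefore $\bar x_m$
times the sum of $\prod_jz_j^{p-1}$ and of products with fewer factors. By
\eqref{eq:top} and the remark following it, the result is $x_ms$, which is
non-zero in $B$. On the other hand, by \eqref{eq:E} the composite operator
kills $\zeta_N(B)$. This proves the claim.

(1) Since $A_{N+1}=0$ we have $\zeta_{N+1}(A)=A$ and $J\subseteq\zeta_N(A)$, and
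also $\Rt\subseteq\zeta_N(A)$ by \eqref{eq:R}. The algebra $A$ is graded by the
abelian group $Q$, and each $\zeta_n(A)$ is a graded subspace. Hence
$\zeta_N(A)/J$ is spanned by elements of $Q$, and the claim gives
$\zeta_N(A)=k\Rt+J\ne A$. Now apply Theorem~\ref{thm:Du}.

(2) By the claim and Theorem~\ref{thm:Du} for $B$, the group $V/(1+sI)$ has
class greater than $N$.

(3) The identity $(y,v)=1+y^{-1}v^{-1}[y,v]$ gives
$\gamma_n(V)\subseteq1+A_{n-1}$ for all $n$. Let $y\in\gamma_N(V)$ and $v\in V$.
Then $y^v-y\in A_N=sA$, and $y\in1+J$ because $N\ge2$. Hence
$(y,v)-1=y^{-1}(y^v-y)=y^v-y$. Let $\tau:A\to k$ be the coefficient of the
identity, so that $\tau(ab)=\tau(ba)$. For $w\in\Rt$,
\[
\tau\bigl(w(y^v-y)\bigr)=\tau\bigl((y-1)(vwv^{-1}-w)\bigr)=0,
\]
because the last product lies in $A_{N-1}A_2=0$, by \eqref{eq:R}. So the
support of $(y,v)-1$ avoids $\Rt$.
\end{proof}

\section{Logarithmic derivatives and the recognition of generators}
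\label{sec:log}

\subsection{Commutators as logarithmic derivatives}
A character $\psi$ of $Q$ defines a derivation $\delta_\psi$ of $kQ$ by
$\delta_\psi(x)=\psi(x)x$ for $x\in Q$. These derivations commute, and
$\delta_\psi^p=\delta_\psi$. For $\lambda\in W^*=\Hom(W,k)$ and $u\in Q$ put
\[
\psi_{\lambda,u}=\lambda\beta(u,\cdot)\in X,\qquad
\xi_{\lambda,u}=u\,\delta_{\psi_{\lambda,u}} .
\]
Finally let $Y=C_V(\zeta_N(V))$. As $N+1$ is the class of $V$, this subgroup is
defined in terms of the abstract group $V$. It contains $\gamma_N(V)$, since
$(\gamma_N,\zeta_N)=1$ in every group.

\begin{lemma}\label{lem:pairing}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For each $y\in Y$ there is a derivation $\xi_y$ of $kQ$, vanishing on $R$,
such that
\[
(y,v)=1+s\,\bar v^{-1}\xi_y(\bar v)\qquad(v\in V).
\]
\item For each $y\in Y$, the character
$v\mapsto\eps\bigl(\bar v^{-1}\xi_y(\bar v)\bigr)$ of $V$ belongs to $X$.
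\item Every $\xi_{\lambda,u}$ is of the form $\xi_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Proposition~\ref{prop:centre}(1), $Y$ consists of the elements of $V$
which commute with $k\Rt+J$. For $y\in Y$, $a\in A$ and $j\in J$ we get
$[y,a]j=[y,aj]-a[y,j]=0$, so $[y,a]\in sA$. Thus $a\mapsto y^{-1}[y,a]$ is a
derivation $A\to sA\cong kQ$ which vanishes on $k\Rt+J$. Let $\xi_y$ be the
induced derivation of $kQ$, and use $(y,v)=1+y^{-1}v^{-1}[y,v]$.

(2) The character is $v\mapsto\eps(\xi_y(\bar v-1))$, and the linear form
$a\mapsto\eps(\xi_y(\bar a))$ vanishes on $\fa$.

(3) Regard $\lambda$ as a $G$-invariant character of $G'$, and put
$\mu=\sum_{g\in G'}\lambda(g)g$. This element is central in $A$, it lies in $J$
because $p$ is odd, and $(z-1)\mu=-\lambda(z)s$ for $z\in G'$. Lift $u$ to
$\tilde u\in G$ and put $y=1-\tilde u\mu\in1+J$. For $g\in G$,
\[
[y,g]=g(y^g-y)=-g\tilde u\bigl((\tilde u,g)-1\bigr)\mu
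=\lambda\beta(u,g)\,g\tilde u s .
\]
So $[y,a]=s\,\xi_{\lambda,u}(\bar a)$ for all $a\in A$. Hence $y\in Y$ and
$\xi_y=\xi_{\lambda,u}$.
\end{proof}

\subsection{The rank estimate}
We identify linear forms on $kQ$ with functions on $Q$. Given such a form
$\ell$, let $\cX(\ell)$ be the space spanned by the characters
\[
\chi_{\lambda,u}:V(kQ)\to k,\qquad
\chi_{\lambda,u}(v)=\ell\bigl(v^{-1}\xi_{\lambda,u}(v)\bigr)
\qquad(\lambda\in W^*,\ u\in Q).
\]
The restriction of $\chi_{\lambda,u}$ to $Q$ is $\ell(u)\psi_{\lambda,u}$, so
restriction is a linear map $\cX(\ell)\to X$.

\begin{lemma}[rank estimate]\label{lem:rank}
Suppose that $\ell$ does not vanish identically on $Q\setminus R$, and that
$\dim\cX(\ell)\le r$. Then restriction $\cX(\ell)\to X$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $P$ be the subgroup generated by $R$ and the support of $\ell$, and put
\[
P^\perp=\{x\in Q:\beta(x,P)=0\},\qquad P_0=P\cap P^\perp ,
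\]
\[
c=\dim P^\perp/R,\qquad d=\dim P_0/R,\qquad n=\dim Q/P .
\]
The image of restriction is $\Hom(Q/P^\perp,k)$, of dimension $r-c$. We assume
that $c>0$ and prove that $\dim\cX(\ell)>r$.

We have $P\ne Q$ because $c>0$, and $P^\perp\ne Q$ because $P\ne R$. Moreover
\begin{equation}\label{eq:nd}
n+d\ge c,\qquad n+d\ge2 .
\end{equation}
The first inequality holds since $P^\perp/P_0$ embeds in $Q/P$. If the second
failed, we would have $n=1$, $d=0$ and $c=1$. Then $Q=PP^\perp$ and $P^\perp/R$
is cyclic, so $\beta(P^\perp,Q)=0$, contrary to $c=1$.

Fix a non-zero character $\theta$ of $Q$ vanishing on $P$, and let
$U\subseteq kQ$ be the span of $Q\setminus\ker\theta$. For $u\notin\ker\theta$
and $\lambda\in W^*$ define a function on $Q$ by
\[
b_{\lambda,u}(x)=\psi_{\lambda,u}(x)\,\ell(ux)=(\psi_{\lambda,u}\ell)(ux),
\]
where $\psi_{\lambda,u}\ell$ is the pointwise product. It is supported on
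$u^{-1}P$, so we may regard it as an element of $U^*$. Let $\cB\subseteq U^*$ be
the span of these functions.

\smallskip
\emph{Step 1: $\dim\cX(\ell)\ge r-c+\dim\cB-1$.} For $v\in V(kQ)$ and a character
$\psi$ of $Q$, write $v^{-1}\delta_\psi(v)=\sum_xa_\psi(x)x$. The identity
$\delta_\theta(v^{-1}\delta_\psi v)=\delta_\psi(v^{-1}\delta_\theta v)$ says that
$\theta(x)a_\psi(x)=\psi(x)a_\theta(x)$. Define the \emph{partial logarithm}
\[
\log_\theta:V(kQ)\to U,\qquad
\log_\theta(v)=\sum_{\theta(x)\ne0}\frac{a_\theta(x)}{\theta(x)}\,x ;
\]
it is a homomorphism. Let $u\notin\ker\theta$ and $\psi=\psi_{\lambda,u}$. Since
$\ell(ux)=0$ whenever $\theta(x)=0$,
\[
\chi_{\lambda,u}(v)=\sum_xa_\psi(x)\,\ell(ux)=b_{\lambda,u}(\log_\theta v).
\]

Suppose that $\log_\theta v=0$, and put $a=v^{-1}\delta_\theta v$. Then
$\delta_\theta a=0$, so $\delta_\theta^jv=a^jv$ for all $j$. Taking $j=p$ gives
$a^p=a$, whence $a\in k$, the algebra $kQ$ being local. Thus $v$ is an
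eigenvector of $\delta_\theta$, and is supported on a single coset of
$\ker\theta$. There are $p^{|Q|/p}$ such elements in $V(kQ)$. Since
$|V(kQ)|=p^{|Q|-1}$ and $\dim U=|Q|-|Q|/p$, the image of $\log_\theta$ has
codimension at most $1$ in $U$.

The characters $b\circ\log_\theta$, $b\in\cB$, therefore form a subspace of
$\cX(\ell)$ of dimension at least $\dim\cB-1$. They vanish on $Q$, and Step~1
follows.

\smallskip
\emph{Step 2: the contribution of one coset.} Let
$u\notin P^\perp\cup\ker\theta$, and put $d_u=\dim\beta(u,P_0)$. We show that the
elements of $\cB$ supported on $u^{-1}P$ form a space of dimension at least
$d_u+1$.

For $w\in P_0$ we have $\psi_{\lambda,uw}\ell=\psi_{\lambda,u}\ell$, so
$b_{\lambda,uw}(x)=(\psi_{\lambda,u}\ell)(uwx)$. It is thus enough to bound the
dimension of the space $\cE$ spanned by the translates under $P_0$ of the
functions $\psi_{\lambda,u}\ell$, $\lambda\in W^*$.

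If $\psi\in X$ and $\psi\ell=0$, then $\psi$ vanishes on $P$. Hence $\cE\ne0$,
and $\psi_{\lambda,u}\ell\mapsto\psi_{\lambda,u}|_{P_0}$ is a well defined linear
map from a subspace of $\cE$ onto a space of dimension $d_u$. If
$\dim\cE\le d_u$, this map is defined on all of $\cE$ and is injective. The
$p$-group $P_0$ fixes some non-zero element $\psi\ell$ of $\cE$, and by
injectivity $\psi(w)\ne0$ for some $w\in P_0$. But $\psi\ell$ is constant on the
cosets of $\langle w\rangle$, and each of these cosets meets $\ker\psi$. So
$\psi\ell=0$, a contradiction.

\smallskip
\emph{Step 3: the count.} As $p\ge3$, three proper subgroups cannot cover $Q$.
So the complement of $P^\perp\cup\ker\theta$ generates $Q$, and contains
elements $u_1,\dots,u_n$ mapping to a basis of $Q/P$. An element of $P_0$ which
pairs trivially with every $u_i$ lies in $R$, whence $\sum_id_{u_i}\ge d$. The
cosets $u_i^{-j}P$ with $1\le i\le n$ and $1\le j\le p-1$ are distinct. By
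Step~2,
\[
\dim\cB\ge(p-1)\sum_i(d_{u_i}+1)\ge2(n+d).
\]
By Step~1 and \eqref{eq:nd}, $\dim\cX(\ell)\ge r-c+2(n+d)-1\ge r+1$.
\end{proof}

\begin{proposition}[recognition of generators]\label{prop:recog}
Let $G$ and $H$ be non-abelian, and let $\varphi:V_G\to V_H$ be an isomorphism.
Then $\pi_H\circ\varphi$ induces an isomorphism $G/\Rt_G\to H/\Rt_H$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:centre}(1), $N_G=N_H=:N$, and so $\varphi(Y_G)=Y_H$.
Assume first that $r_H\le r_G$.

By Lemma~\ref{lem:pairing}(1), $\varphi$ maps the subgroup $(Y_G,V_G)$ of
$1+s_GA_G$ onto the subgroup $(Y_H,V_H)$ of $1+s_HA_H$. If
$1+s_Ga\in(Y_G,V_G)$ and $\varphi(1+s_Ga)=1+s_Ha'$, put $\ell(a)=\eps(a')$. This
is an additive, hence linear, form on a subspace of $kQ_G$; extend it linearly
to $kQ_G$.

The group $(Y,V)$ contains $\gamma_{N+1}(V)$. By
Proposition~\ref{prop:centre}(2) for $H$, there is therefore an element
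$1+s_Ga\in\gamma_{N+1}(V_G)$ with $\ell(a)\ne0$. By
Proposition~\ref{prop:centre}(3) for $G$, the form $\ell$ does not vanish
identically on $Q_G\setminus R_G$.

Regard $\cX(\ell)$ as a space of characters of $V_G$, through the surjection
$V_G\to V(kQ_G)$. Given $\lambda$ and $u$, choose $y\in Y_G$ with
$\xi_y=\xi_{\lambda,u}$. Then $\chi_{\lambda,u}(v)=\eps(a')$, where
$1+s_Ha'=(\varphi(y),\varphi(v))$. By Lemma~\ref{lem:pairing}(2) for $H$,
\[
\cX(\ell)\subseteq\varphi^*(X_H),
\]
so $\dim\cX(\ell)\le r_H\le r_G$. Lemma~\ref{lem:rank} now shows that
$r_H=r_G$, that $\cX(\ell)=\varphi^*(X_H)$, and that restriction to $G$ maps
$\varphi^*(X_H)$ isomorphically onto $X_G$. This is the dual of the assertion.

The same argument for $\varphi^{-1}$ shows that $r_G<r_H$ is impossible.
\end{proof}

\section{Retracts and the main theorem}\label{sec:main}

\subsection{Idempotent endomorphisms}
Proposition~\ref{prop:recog} gives no information on the generators of $G$ that
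lie in $\Rt$, and these need not be central. They are controlled by the
following result.

\begin{proposition}\label{prop:retract}
Let $G$ be non-abelian, and let $e$ be an idempotent algebra endomorphism of
$A$ with $e(a)\equiv a\pmod\fa$ for all $a\in I$. Then $G=G_1\times C$, where $C$
is abelian and $e$ maps $kG_1$ isomorphically onto $e(A)$.
\end{proposition}
\begin{proof}
Put $B=e(A)$ and $\fb=e(I)$, so that $B=k\oplus\fb$ and $I=\fb+\fa$. Note that
$e(J)\subseteq J$, as $J$ is generated by Lie commutators.

\smallskip
\emph{Step 1: $J\subseteq\fb A$.} Let $M=J/JI\cong G'/\Phi(G')$, a left
$A$-module, and let $M_0$ be the image of $e(J)$ in $M$. Then
$\fb M_0\subseteq M_0$. By \eqref{eq:bracket}, the elements $[e(a),e(b)]$ span
$M/IM\cong W$, so $M=M_0+IM$.

The submodule $I^nM$ is the image of $\gamma_{n+2}(G)$. From
$(G,\Rt)\le\gamma_3(G)\Phi(G')$ and the three subgroups lemma we get, by
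induction, $(\gamma_i(G),\Rt)\le\gamma_{i+2}(G)\Phi(G')$ for all $i$. Hence
$\fa I^nM\subseteq I^{n+2}M$, and so
\[
I^{n+1}M=\fb I^nM+I^{n+2}M\qquad(n\ge0).
\]
It follows inductively that $I^nM=\fb^nM_0+I^{n+1}M$ for all $n\ge0$, and thus
$M=M_0$. By Nakayama's lemma, $J=e(J)A\subseteq\fb A$.

\smallskip
\emph{Step 2: the subgroup $G_1$.} The map $e$ induces an endomorphism $\bar e$
of $kQ$ and a projection $e_1$ of $I/I^2\cong Q/Q^p$. Let
$\Omega_i=\{x\in Q:x^{p^i}=1\}$. The ideal $\{a\in kQ:a^{p^i}=0\}$ is
$\bar e$-stable and is generated by the $x-1$ with $x\in\Omega_i$. So $e_1$
preserves the flag of subspaces $\Omega_iQ^p/Q^p$. Choose a basis adapted to
this flag and consisting of eigenvectors of $e_1$, and lift each vector to an
element of $Q$ of least possible order. The lifts form a basis of the abelian
group $Q$. Hence $Q=Q_1\times Q_2$, where $Q_1$ maps onto the image of $e_1$ and
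$Q_2$ onto its kernel. Let $G_1\trianglelefteq G$ be the preimage of $Q_1$.

\smallskip
\emph{Step 3: $e:kG_1\to B$ is bijective.} If $a\in I$ and $e(a)\in I^2$, then
$e(a)=e(e(a))\in\fb^2$. So the elements $e(g)-1$, $g\in G_1$, span $\fb/\fb^2$,
and $e(kG_1)=B$. Next, $\bar e(Q_1)$ and $Q_2$ together generate the commutative
algebra $kQ$, as they do so modulo the square of its radical. If $T\subseteq G$
is a set of lifts of the elements of $Q_2$, then by Step~1
\[
A=\sum_{t\in T}Bt+J=\sum_{t\in T}Bt+\fb A .
\]
By Nakayama's lemma $A=\sum_{t\in T}Bt$. Thus $\dim B\ge|G|/|Q_2|=|G_1|$, as
required.

\smallskip
\emph{Step 4: the complement.} The map $\rho=(e|_{kG_1})^{-1}\circ e$ is an
algebra homomorphism $A\to kG_1$ which is the identity on $kG_1$. For $g\in G$,
the unit $\rho(g)$ induces the same automorphism of $G_1$ as $g$ does. By
Theorem~\ref{thm:Coleman}, $G=G_1C_G(G_1)$.

Put $Z=Z(G_1)$. The non-central class sums span an ideal of the centre of
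$kG_1$ complementary to $kZ$, which gives a retraction of the centre of
$V(kG_1)$ onto $V(kZ)$. The $p^i$-th powers in $kZ$ lie in $k[Z^{p^i}]$, so $Z$
is a pure subgroup, and hence a direct factor, of the finite abelian group
$V(kZ)$. Composing $\rho$ with these retractions gives a homomorphism
$C_G(G_1)\to Z$ which is the identity on $Z$. Its kernel $C$ satisfies
$G=G_1\times C$, and $C\cong Q_2$ is abelian.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Comparing the orders of the unit groups gives $|G|=|H|$. Also $G$ is abelian if
and only if $V_G$ is, hence if and only if $H$ is. We first find decompositions
\begin{equation}\label{eq:decomp}
G=G_1\times C,\qquad H=H_1\times C',\qquad kG_1\cong kH_1,
\end{equation}
with $C$ and $C'$ abelian. If $G$ is abelian, take $G_1=H_1=1$.

Otherwise, let $\alpha:kG\to kH$ and $\alpha':kH\to kG$ be the algebra
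homomorphisms extending $\varphi|_G$ and $\varphi^{-1}|_H$. By
Proposition~\ref{prop:recog}, they induce isomorphisms between $I_G/\fa_G$ and
$I_H/\fa_H$. The algebras are finite, so for some $n\ge1$ both
\[
e=(\alpha'\alpha)^n\qquad\text{and}\qquad e'=(\alpha\alpha')^n
\]
are idempotent. Each induces an idempotent automorphism, that is, the identity,
on the corresponding space $I/\fa$. Since $\alpha e=e'\alpha$, the map $\alpha$
sends $e(kG)$ into $e'(kH)$, and it is injective there because $e$ factors
through $\alpha$. By symmetry $e(kG)\cong e'(kH)$.
Proposition~\ref{prop:retract}, applied to $e$ and to $e'$, gives
\eqref{eq:decomp}.

(1) For $i\ge0$ let $d_i(G)$ be the rank of the linear map $a\mapsto a^{p^i}$ on
the centre $Z(kG)$. The centre of $V_G$ is $V_G\cap Z(kG)$, and its subgroup of
$p^i$-th powers has order $p^{d_i(G)-1}$. So $d_i(G)=d_i(H)$. Since
$Z(kG)=Z(kG_1)\otimes kC$, and similarly for $H$,
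\[
d_i(G_1)\,|C^{p^i}|=d_i(G)=d_i(H)=d_i(H_1)\,|C'^{\,p^i}| .
\]
Here $d_i(G_1)=d_i(H_1)\ne0$ by \eqref{eq:decomp}. Hence
$|C^{p^i}|=|C'^{\,p^i}|$ for all $i$, and $C\cong C'$. Therefore
\[
kG\cong kG_1\otimes kC\cong kH_1\otimes kC'\cong kH .
\]

(2) We may assume $G\ne1$. Then $G$ is non-abelian and $C=1$, so $e$ is
injective. Hence $\alpha$ is injective, and it is bijective because $|G|=|H|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
An isomorphism $kG\cong kH$ preserves the radical, so it restricts to an
isomorphism $V_G\cong V_H$. With Theorem~\ref{thmA}(1) this gives the
equivalence. The groups listed are determined by their group algebras over
$\Fp$: see \cite{Pas65,SS96} for (a), \cite{Bag88,San96} for (b), \cite{San89}
for (c), and \cite[Cors.~1.1 and~1.2]{Tuz26} for (d) and (e).
\end{proof}

\section{Examples}\label{sec:examples}

The first two examples show that Theorem~\ref{thmA}(2) cannot be strengthened
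in the obvious ways. The third locates the obstacle at $p=2$.

\begin{example}[a non-linear automorphism]\label{ex:nonlinear}
Let $a\mapsto a^*$ be the anti-automorphism of $kG$ which inverts the elements
of $G$. Then $v\mapsto(v^*)^{-1}$ is an automorphism of $V$ fixing $G$
pointwise. If $1\ne g\in G$, it inverts the unit $g+g^{-1}-1$, which is
non-trivial and of odd order. So it is not the restriction of a linear map, and
in Theorem~\ref{thmA}(2) the algebra isomorphism need not agree with $\varphi$
outside $G$.
\end{example}

\begin{example}[abelian factors]\label{ex:abelian}
Let $G=\langle g\rangle$ have order $p$. Then $V$ is elementary abelian of rank
$p-1$, so it has an automorphism taking $g$ to $1+(g-1)^2$. The image of $G$
then spans a proper subalgebra. Thus the hypothesis of Theorem~\ref{thmA}(2)
cannot be dropped, and $1+I^2$ need not be characteristic in $V$.
\end{example}

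\begin{example}[order $p^3$]\label{ex:two}
Let $G$ be non-abelian of order $p^3$, so that
$Q=\langle x,y\rangle\cong C_p\times C_p$, $R=1$ and $r=2$. Let $\ell$ be the
coefficient of $xy$. Then $P=P^\perp=\langle xy\rangle$, and restriction
$\cX(\ell)\to X$ has rank $1$. For odd $p$ the proof of Lemma~\ref{lem:rank}
gives $\dim\cX(\ell)\ge2p-2>r$.

Now allow $p=2$. The group $V(kQ)$ is generated by $x$, $y$ and $t=x+y+xy$. For
the non-zero $\lambda$, the characters $\chi_{\lambda,x}$ and $\chi_{\lambda,y}$
both vanish on $Q$ and take the value $1$ at $t$. They coincide, so
$\dim\cX(\ell)=2=r$, and Lemma~\ref{lem:rank} fails.
\end{example}

\section{Open problems}\label{sec:open}

\begin{problem}[characteristic two]
Does $V(\mathbb F_2G)$ determine $\mathbb F_2G$ for every finite $2$-group $G$?
Section~\ref{sec:main} uses $p>2$ only through Proposition~\ref{prop:recog}, so
it would suffice to prove that proposition for $p=2$. In view of
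Example~\ref{ex:two}, the rank estimate would have to be supplemented, perhaps
by the squaring map of $V$.
\end{problem}

\begin{problem}[larger fields]
Let $q$ be a power of an odd prime $p$. Does the abstract group
$V(\mathbb F_qG)$ determine the algebra $\mathbb F_qG$? Our proof uses the prime
field when it passes from additive to linear forms in
Proposition~\ref{prop:recog}.
\end{problem}

\begin{problem}[automorphisms]
If $G$ has no non-trivial abelian direct factor, then by Theorem~\ref{thmA}(2)
every automorphism of $V$ is the product of an algebra automorphism and an
automorphism fixing $G$ pointwise. Describe the automorphisms of the second
kind.
\end{problem}

\end{document}
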